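\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\Fso}{\mathfrak{so}}
\newcommand{\Fsp}{\mathfrak{sp}}
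\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}

\begin{document}

\title{Generic solvability of equations in simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie polynomial $P(X_1,\dots,X_d)$ defines a map $P\colon\Fg^d\to\Fg$ on
every Chevalley algebra $\Fg$. Bandman, Gordeev, Kunyavski\u\i\ and Plotkin
showed that in characteristic $\ne2$ this map is dominant if $P$ is not an
identity of $\Fsl(2)$, and asked whether it is enough that $P$ is not an
identity of $\Fg$. We prove that it is enough, in every characteristic $\ne2$,
when $\Fg$ is of type ${\sf E}_8$ or ${\sf D}_{2^k}$, $k\ge2$. For all
orthogonal Lie algebras we show that the closure of the image is defined by a
rank condition.

In characteristic zero we find exactly which ranks occur, and prove that the
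answer to the question is negative for all other simple algebras of rank $>1$,
with the possible exception of types ${\sf E}_7$ and ${\sf C}_{2^k}$, $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be an algebraically closed field, let $\CL_d$ be the free Lie
$K$-algebra on $X_1,\dots,X_d$, and let $\Fg$ be a simple Chevalley algebra
over $K$. This paper is about the following question, raised in
\cite[Question~3.1]{BGKP} and again in \cite[Question~7.6]{BGK}.

\begin{question}\label{quest}
Suppose that $P\in\CL_d$ is not an identity of $\Fg$. Must the equation
$$P(X_1,\dots,X_d)=A$$
have a solution for a generic $A\in\Fg$? In other words, must the map
$P\colon\Fg^d\to\Fg$ be dominant?
\end{question}

The model is Borel's theorem \cite{Bo}: every nontrivial word defines a
dominant map on a connected semisimple algebraic group. Its proof is an
induction on the rank, which can start because $\mathrm{SL}_2$ satisfies no
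group law. The Lie algebra $\Fsl(2,K)$ does satisfy identities. Accordingly,
the infinitesimal version due to Bandman, Gordeev, Kunyavski\u\i\ and Plotkin
\cite[Theorem~3.2]{BGKP} has an extra hypothesis: for $\chr(K)\ne2$, the map
$P$ is dominant provided that $P$ is not an identity of $\Fsl(2,K)$. The same
authors showed that one may instead start from dominancy in types ${\sf A}_2$
and ${\sf B}_2$ \cite[Theorem~3.5]{BGKP}. Later, Kanel-Belov, Malev and Rowen
\cite{KMR} described the images of Lie polynomials on $\Fsl(2,K)$, and
Kishnani and Singh \cite{KS} described them for Chevalley algebras over finite
fields of very good characteristic. To our knowledge, a positive answer to
Question~\ref{quest} has not been obtained for any simple algebra of rank $>1$.

In Section~\ref{sec:dom} we remove the extra hypothesis in types ${\sf E}_8$
and ${\sf D}_4,{\sf D}_8,{\sf D}_{16},\dots$. For these algebras, in every
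characteristic $\ne2$, {\it a Lie polynomial map is either zero or dominant}
(Theorem~\ref{th:main}). This covers polynomials that vanish on all proper
subalgebras, for which induction gives nothing. We also prove, for every $N$,
that the closure of the image of a Lie polynomial on $\Fso(N,K)$ consists of
all skew-symmetric matrices of rank at most some $\rho$
(Theorem~\ref{th:so}).

In Section~\ref{sec:non} we take $\chr(K)=0$ and show that the list of types
above is nearly complete. {\it If $\Fg$ is not of type ${\sf E}_7$ or
${\sf C}_{2^k}$ with $k\ge3$, then Question~\ref{quest} has a positive answer
if and only if $\Fg$ is of type ${\sf A}_1$, ${\sf D}_{2^k}$ or ${\sf E}_8$}
(Theorem~\ref{th:class}). We have not been able to decide the excluded types;
see Section~\ref{sec:rem}.

Several of our tools come from the theory of essential dimension. Finite
abelian subgroups were used to rule out relations between the coefficients of
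characteristic polynomials by Reichstein and Youssin \cite{RY}. The passage to
a multihomogeneous component of a covariant is taken from Kraft, L\"otscher and
Schwarz \cite{KLS}. For ${\sf E}_8$ we apply the Karpenko--Merkurjev theorem
\cite{KM} to the $2$-group attached to the Dempwolff decomposition \cite{Al},
\cite{Th}; compare Ofek's lower bound for the essential dimension of
${\sf E}_8$ \cite{Of}. The closest earlier result on ${\sf E}_8$ that we know
is a theorem of Tits, recalled in Remark~\ref{rem:tits}.

\section{Preliminaries}\label{sec:pre}

Throughout, $K$ is algebraically closed and $\chr(K)\ne2$. Dominancy is
insensitive to extension of scalars, so the dominancy statements below hold
over any field of characteristic $\ne 2$, with ``identity'' understood as
``zero morphism''. Topological terms refer to the Zariski topology. A
{\it cone} is a closed subset of a vector space which is stable under scalar
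multiplication.

\subsection{Chevalley algebras}\label{ss:chev}
Let $\Fg=L({\sf R},K)$ be the Chevalley algebra of an irreducible root system
$\sf R$ of rank $r$. We write $e_\alpha$, $h_\alpha$ for the usual Chevalley
generators and $H$ for the span of the $h_\alpha$. Further, $G\le\Aut(\Fg)$ is
the adjoint Chevalley group, $T$ is its maximal torus centralizing $H$, and $W$
is the Weyl group. The image of a Lie polynomial is stable under $\Aut(\Fg)$.

\medskip
{\bf a.} {\it The set $GH$ is dense in $\Fg$. If $Y$ is a proper closed subset
of $H$, then $GY$ is not dense.}

\medskip
Indeed, no root vanishes on $H$, so the differential of $G\times H\to\Fg$ at
$(1,h)$ is surjective for generic $h$. The second claim follows from
$\dim\overline{GY}\le\dim G/T+\dim Y$.

\subsection{Dominant maps}
Let $V=\bigoplus V_i$ and $V'$ be finite-dimensional vector spaces. Assign
positive integer weights $w_i$ to the summands, and let $\lambda(t)$ act on
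$V_i$ as $t^{w_i}$. For a nonconstant polynomial map $f\colon V\to V'$ write
$$f(\lambda(t)v)=t^ef^+(v)+(\text{lower powers of }t),\qquad f^+\ne0,\quad e>0.$$
We call $f^+$ the {\it top component} of $f$.

\medskip
{\bf b.} {\it Suppose that $f$ is not dominant and $f(V)$ is stable under a
group $\Gamma\le\mathrm{GL}(V')$. Then $f^+(V)$ lies in a proper
$\Gamma$-stable cone.}

\begin{proof}
Let $\Phi\ne0$ be a polynomial vanishing on $f(V)$, and let $\Phi^+$ be its
homogeneous part of highest degree. The coefficient of $t^{e\deg\Phi}$ in
$\Phi(f(\lambda(t)v))=0$ is $\Phi^+(f^+(v))$. So the common zeros of all the
forms $\Phi^+$ make up the required cone.
\end{proof}

\subsection{Essential dimension}
Let $M$ be a finite group and $V$ a faithful $KM$-module. The {\it essential
dimension} $\ed M$ is the least dimension of a faithful $M$-variety $X$
admitting a dominant equivariant rational map $V\dashrightarrow X$. It does not
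depend on $V$ \cite{BR}.

\medskip
{\bf c.} \cite[Theorem~4.1]{KM} {\it If $M$ is a $2$-group, then $\ed M$ is the
least dimension of a faithful representation of $M$ over $K$.}

\medskip
{\bf d.} {\it Let $\chr(K)=0$. If ${\sf R}={\sf A}_r$, $r\ge4$, or
${\sf R}={\sf E}_6$, then $\ed W\le r-2$.} See \cite[Theorem~6.5]{BR} and
\cite[Theorem~1.3(a)]{DR}, respectively.

\subsection{Forms}\label{ss:forms}
In this subsection $\chr(K)=0$. Let $F\supseteq K$ be a field. An
{\it $F$-form} of $\Fg$ is a Lie $F$-algebra $L$ with
$L\otimes_F\bar F\cong\Fg\otimes_K\bar F$. Let $Z\subseteq\Fg$ be an
$\Aut(\Fg)$-stable cone. We say that $x\in L$ {\it lies in $Z$} if such an
isomorphism takes $x$ to $Z(\bar F)$. This is independent of the isomorphism,
and $\bar F$ may be replaced by any larger algebraically closed field.

\medskip
{\bf e.} \cite[\S\S25--26]{KMRT} {\it The forms of $\Fso(N,K)$, $N\ge5$,
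$N\ne8$, and of $\Fsp(N,K)$ are the algebras
$\Skew(A,\sigma)=\{x\in A\mid\sigma(x)=-x\}$, where $A$ is central simple of
degree $N$ and $\sigma$ is an orthogonal, respectively symplectic, involution.
The forms of $\Fsl(3,K)$ are the algebras
$\{x\in B\mid\tau(x)=-x,\ \Trd x=0\}$, where $B$ has degree $3$ over a
quadratic \'etale $F$-algebra and $\tau$ is a unitary involution. The forms of
types ${\sf G}_2$ and ${\sf F}_4$ are the derivation algebras of octonion and
Albert algebras, respectively.}

\medskip
The {\it rank} of $x\in A$ means its rank in $A\otimes\bar F\cong M_N(\bar F)$.
All automorphisms of the orthogonal and symplectic algebras in {\bf e} are
conjugations by matrices, so they preserve the rank. Since $A$ has exponent at
most $2$, its index is a power of $2$ dividing $N$.

\medskip
{\bf f.} {\it Let $(A,\sigma)$ be as in {\bf e}, and let $\rho\le N$ be a
positive even integer divisible by the index of $A$. Then $\Skew(A,\sigma)$
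contains an element of rank $\rho$.}

\begin{proof}
Write $A=\End_D(V)$ with $D$ a division algebra. The involution $\sigma$ is
adjoint to a nondegenerate hermitian or skew-hermitian form on $V$
\cite[Theorem~4.2]{KMRT}. This form has an orthogonal basis, unless $D=F$ and
the form is alternating, in which case it is an orthogonal sum of planes
\cite[Chapter~7]{Sch}. In both cases there is a nondegenerate subspace $V'$ of
$D$-dimension $\rho/\deg D$. The skew elements of $\End_D(V')$ are dense in
$\Fso(\rho,\bar F)$ or $\Fsp(\rho,\bar F)$, so one of them is invertible.
Extend it by zero on the orthogonal complement of $V'$.
\end{proof}

\section{Dominancy of polynomial maps in types $\sf B$, $\sf D$ and
${\sf E}_8$}\label{sec:dom}

Here is the main result of the paper.

\begin{Theorem}\label{th:main}
Let $\chr(K)\ne2$, and let $\Fg=L({\sf R},K)$, where ${\sf R}={\sf E}_8$ or
${\sf R}={\sf D}_{2^k}$, $k\ge2$. If $P\in\CL_d$ is not an identity of $\Fg$,
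then the map $P\colon\Fg^d\to\Fg$ is dominant.
\end{Theorem}

\subsection{}
We begin with the orthogonal algebras, for which we prove more. Identify
$\Fso(N,K)$ with the algebra of skew-symmetric matrices. For even $\rho\le N$,
let $\Sigma_\rho$ be the variety of its elements of rank at most $\rho$. This
variety is irreducible, being the closure of one congruence class.

\begin{Theorem}\label{th:so}
Let $\chr(K)\ne2$, let $N\ge3$, and let $\nu$ be the largest power of $2$
dividing $N$. For every $P\in\CL_d$, the closure of $P(\Fso(N,K)^d)$ equals
$\Sigma_\rho$ for some even $\rho$ divisible by $\nu$.
\end{Theorem}

If $N=2^{k+1}$, then $\rho$ is $0$ or $N$. So Theorem~\ref{th:so} contains the
case ${\sf R}={\sf D}_{2^k}$ of Theorem~\ref{th:main}.

For a skew-symmetric matrix $x$ and a set of indices $I$ of even size, let
$\Pf_I(x)$ be the Pfaffian of the corresponding principal submatrix. Then
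\begin{equation}\label{eq:char}
\det(t-x)=t^N+\sum_{j\ge1}c_j(x)t^{N-2j},\qquad
c_j(x)=\sum_{|I|=2j}\Pf_I(x)^2 .
\end{equation}
Let $x^{(1)},\dots,x^{(d)}$ be generic skew-symmetric matrices, and let $S$ be
the polynomial ring in their entries $x^{(l)}_{ij}$, $i<j$. Put
$p=(p_{ij})=P(x^{(1)},\dots,x^{(d)})$. Let $2m$ be the rank of $p$, that is,
the largest rank of a value of $P$.

\begin{lemma}\label{lem:indep}
The polynomials $c_1(p),\dots,c_m(p)$ are algebraically independent over $K$.
\end{lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\BF_2^N$. Grade $S$
by $\BF_2^N$, giving $x^{(l)}_{ij}$ the degree $\epsilon_i+\epsilon_j$. We also
call a quotient of two homogeneous polynomials homogeneous, with the obvious
degree. By the rule for multiplying matrices, $p_{ij}$ is homogeneous of degree
$\epsilon_i+\epsilon_j$. Hence $\Pf_I(p)$ is homogeneous of degree
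$\sum_{i\in I}\epsilon_i$.

Order the lattice $\Delta$ of exponent vectors lexicographically. Sending a
nonzero polynomial to the exponent of its lowest monomial defines a valuation
$v$ on the fraction field of $S$, with values in $\Delta$. Let $\CO$ be its
valuation ring. The grading gives a homomorphism
$\gamma\colon\Delta\to\BF_2^N$ such that $\gamma(v(f))$ is the degree of $f$
for every nonzero homogeneous $f$.

Choose a nonzero entry $q_1$ of $p$ of least value. After renumbering,
$q_1=p_{12}$. Simultaneous row and column operations over $\CO$ transform $p$
into $\diag(q_1J,p')$, where
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$$p'_{ij}=p_{ij}-\frac{p_{1i}p_{2j}-p_{1j}p_{2i}}{p_{12}},\qquad i,j\ge3.$$
The entry $p'_{ij}$ is again homogeneous of degree $\epsilon_i+\epsilon_j$, and
$v(p'_{ij})\ge v(q_1)$. Repeating this step, we get $u\in\mathrm{GL}_N(\CO)$
with
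\begin{equation}\label{eq:normal}
upu^{t}=\diag(q_1J,\dots,q_mJ,0),\qquad v(q_1)\le\dots\le v(q_m).
\end{equation}
Here $\gamma(v(q_j))=\epsilon_{a_j}+\epsilon_{b_j}$ for pairwise disjoint pairs
$\{a_j,b_j\}$. These vectors are linearly independent over $\BF_2$. A relation
between the $v(q_j)$ with coprime integer coefficients would remain nontrivial
modulo $2$, so the $v(q_j)$ are linearly independent over $\BZ$.

The ideal of $\CO$ generated by the Pfaffians $\Pf_I$ with $|I|=2j$ does not
change under congruence by $u$. By \eqref{eq:normal},
$$\min_{|I|=2j}v(\Pf_I(p))=v(q_1)+\dots+v(q_j),\qquad 1\le j\le m.$$
The nonzero Pfaffians $\Pf_I(p)$ have pairwise distinct degrees, and therefore
pairwise distinct values. So the lowest term in the sum \eqref{eq:char} does
not cancel, and
$$v(c_j(p))=2\bigl(v(q_1)+\dots+v(q_j)\bigr).$$
These $m$ vectors are linearly independent. Thus distinct monomials in
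$c_1(p),\dots,c_m(p)$ have distinct values, and no nontrivial $K$-linear
combination of them vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:so}]
We may assume $m>0$. Put $\rho=2m$ and $c=(c_1,\dots,c_m)$. The image of $P$
lies in $\Sigma_\rho$. By Lemma~\ref{lem:indep}, the image of $c\circ P$
contains a nonempty open set $\Omega\subseteq\mathbb A^m$. Shrink $\Omega$ so
that $t^{2m}+a_1t^{2m-2}+\dots+a_m$ has $2m$ distinct nonzero roots for every
$a\in\Omega$.

Let $x\in\Sigma_\rho$ and $c(x)\in\Omega$. Then $x$ has $2m$ distinct nonzero
eigenvalues and a kernel of dimension $N-2m$. So $x$ is diagonalizable, and its
similarity class is determined by $c(x)$. Hence $x$ is similar to a value of
$P$. Similar skew-symmetric matrices over $K$ are conjugate under
$\mathrm O_N(K)$, so $x$ itself is a value of $P$. Thus the image contains a
nonempty open subset of $\Sigma_\rho$.

To see that $\nu$ divides $\rho$, we use division algebras as in \cite{DS},
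\cite{Bo} and \cite{BGKP}. Let $\nu=2^s$ and $F=K(y_1,z_1,\dots,y_s,z_s)$. The
tensor product $D$ of the quaternion algebras $(y_i,z_i)_F$ is a division
algebra of degree $\nu$ with an orthogonal involution. So $A=M_{N/\nu}(D)$ has
an orthogonal involution $\sigma$. The Lie algebra $\Skew(A,\sigma)$ is dense
in $\Fso(N,\bar F)$, so $P$ takes a value of rank $\rho$ on it. The rank of
every element of $A$ is a multiple of $\nu$.
\end{proof}

\subsection{}
Now let ${\sf R}={\sf E}_8$. Let $Q$ be the root lattice, with
$(\alpha,\alpha)=2$ for all roots. We need three standard facts about the
quadratic form $q(x)=(x,x)/2\bmod2$ on $Q/2Q$
\cite[Chapter~VI, \S4, Exercise~1]{Bou}:
\begin{itemize}
\item it is nondegenerate of Witt index $4$;
\item reduction modulo $2$ is a bijection from the $120$ pairs $\pm\alpha$ of
roots onto the set $\{q=1\}$;
\item the kernel of the action of $W$ on $Q/2Q$ is $\{\pm1\}$.
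\end{itemize}
We identify $T[2]=\{t\in T\mid t^2=1\}$ with $Q/2Q$, so that $x$ multiplies
$e_\alpha$ by $(-1)^{(x,\alpha)}$.

By a {\it Cartan subalgebra} we mean a $G$-conjugate of $H$. No root vanishes
on $H$, so $H$ is its own centralizer in $\Fg$ and $N_G(H)=N_G(T)$. As
$\chr(K)\ne2$, the group $W$ acts faithfully on $H=Q\otimes K$. Hence the
centralizer of $H$ in $G$ is $T$. Put
$\Fs_\alpha=Ke_\alpha+Kh_\alpha+Ke_{-\alpha}\cong\Fsl(2,K)$.

The next three lemmas describe the Dempwolff decomposition and its group. This
structure is classical \cite{Al}, \cite{Th}. We give proofs of the properties
we need, valid in every characteristic $\ne2$.

\begin{lemma}\label{lem:frame}
Let $U\le T[2]$ have order $16$. Then $\Fg^U=H$ if and only if $q(U)=0$. In
this case $U=U^\perp$, and for each nontrivial character $\lambda$ of $U$ the
roots restricting to $\lambda$ are $\pm\alpha_1,\dots,\pm\alpha_8$ with the
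$\alpha_i$ pairwise orthogonal. Moreover,
$$\Fg^{\ker\lambda}=\Fs_{\alpha_1}\oplus\dots\oplus\Fs_{\alpha_8}$$
is a direct sum of simple ideals.
\end{lemma}

\begin{proof}
The equality $\Fg^U=H$ says that $U^\perp$ contains the class of no root, that
is, $q(U^\perp)=0$. A $4$-dimensional subspace on which $q$ vanishes is its own
orthogonal complement. This proves the first assertion and the equality
$U=U^\perp$.

The classes restricting to $\lambda$ form a coset $x+U$ with $x\notin U$. On
it, $q(x+u)=q(x)+(x,u)$ is a nonconstant affine function, so it takes the value
$1$ eight times. Let $\alpha$ and $\beta\equiv\alpha+u$ be roots in this coset.
Then $(\alpha,u)$ is even, hence so is $(\alpha,\beta)$. Therefore
$\beta=\pm\alpha$ or $(\alpha,\beta)=0$. In the second case $\alpha\pm\beta$
are not roots, so $[\Fs_\alpha,\Fs_\beta]=0$. Finally, the $h_{\alpha_i}$ form
a basis of $H$ because $\alpha_i(h_{\alpha_j})=2\delta_{ij}$.
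\end{proof}

\begin{lemma}\label{lem:demp}
There is a subgroup $C\cong(\BZ/2)^5$ of $G$ such that $\Fg^C=0$ and, for each
of the $31$ nontrivial characters $\chi$ of $C$, the eigenspace $\Fg_\chi$ is a
Cartan subalgebra.
\end{lemma}

\begin{proof}
Take $U$ of order $16$ with $q(U)=0$. Let $\theta$ be the Chevalley involution:
$\theta(e_\alpha)=-e_{-\alpha}$ and $\theta|_H=-1$. It lies in $G$ and
represents $-1\in W$, so it commutes with $T[2]$. Put
$C=U\times\langle\theta\rangle$. Then $\Fg^C=H^\theta=0$, and $H$ is the
eigenspace of the character with kernel $U$.

Any other nontrivial character restricts to some $\lambda\ne1$ on $U$. In the
notation of Lemma~\ref{lem:frame}, its eigenspace is spanned by the eight
elements $e_{\alpha_i}+e_{-\alpha_i}$, or by the eight elements
$e_{\alpha_i}-e_{-\alpha_i}$. The root subgroup $\mathrm{SL}_2$ attached to
$\alpha_i$ conjugates $e_{\alpha_i}\pm e_{-\alpha_i}$ to a nonzero multiple of
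$h_{\alpha_i}$, and acts trivially on $\Fs_{\alpha_j}$ for $j\ne i$. So the
eigenspace is conjugate to $H$.
\end{proof}

Let $M$ be the centralizer of $C$ in $G$. It preserves each $\Fg_\chi$.

\begin{lemma}\label{lem:M}
\begin{itemize}
\item[{\rm(i)}] $M$ is a finite $2$-group, and $M/C$ is abelian.
\item[{\rm(ii)}] Each $\Fg_\chi$, $\chi\ne1$, is an irreducible $M$-module, and
the centre of $M$ is $C$.
\item[{\rm(iii)}] Every irreducible representation of $M$ that is nontrivial on
$C$ has dimension $8$.
\item[{\rm(iv)}] $\ed M\ge40$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with two observations. For $\chi\ne1$, let $T_\chi$ be the centralizer
of $\Fg_\chi$ in $G$, and put $C_\chi=\ker\chi$. Then $T_\chi$ is a maximal
torus, $C_\chi\le T_\chi[2]$, and $\Fg^{C_\chi}=\Fg_\chi$. So
Lemma~\ref{lem:frame} applies to the pair $(T_\chi,C_\chi)$. An element of
$C\setminus C_\chi$ acts on $\Fg_\chi$ as $-1$, hence on $T_\chi$ by inversion.
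It follows that
\begin{equation}\label{eq:T2}
T_\chi[2]\le M .
\end{equation}

Next, suppose that an automorphism of $\Fg$ acts on every $\Fg_\chi$ by a
scalar $\varepsilon(\chi)$. For distinct nontrivial $\chi,\psi$ we have
$0\ne[\Fg_\chi,\Fg_\psi]\subseteq\Fg_{\chi\psi}$, so
$\varepsilon(\chi)\varepsilon(\psi)=\varepsilon(\chi\psi)$. Applying this also
to $\chi$ and $\chi\psi$ gives $\varepsilon(\chi)^2=1$. With
$\varepsilon(1)=1$, the function $\varepsilon$ is thus a character of the dual
group $C^*$. Hence {\it such an automorphism belongs to $C$}.

\smallskip
(i) The group $M$ acts on $\Fg_\chi$ through the Weyl group of $T_\chi$. So $M$
embeds in $W^{31}$ and is finite. On $T_\chi[2]\cong Q/2Q$ it acts by
isometries fixing $C_\chi=C_\chi^\perp$ pointwise. These isometries are also
trivial on $T_\chi[2]/C_\chi$, so they commute with each other and have order
at most $2$. Therefore all commutators and squares in $M$ act on each
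$\Fg_\chi$ as $\pm1$. By the second observation they lie in $C$.

\smallskip
(ii) Let $B\ne0$ be an $M$-submodule of $\Fg_\chi$, and let $\alpha$ be a root
of $T_\chi$. We claim that
\begin{equation}\label{eq:dich}
h_\alpha\in B\quad\text{or}\quad\alpha(B)=0.
\end{equation}
The restriction of $\alpha$ to $C_\chi$ is nontrivial. Extend it to a character
$\psi$ of $C$; then $\psi\ne1,\chi$. Put $\Fs=\Fg^{C_\chi\cap C_\psi}$. By
Lemma~\ref{lem:frame} for $(T_\chi,C_\chi)$, the simple ideals of $\Fs$ are
$\Fs_{\alpha_1},\dots,\Fs_{\alpha_8}$, where the $\alpha_i$ are orthogonal
roots of $T_\chi$ and $\alpha_1=\alpha$. By the same lemma for
$(T_\psi,C_\psi)$, they are also $\Fs_{\beta_1},\dots,\Fs_{\beta_8}$, where the
$\beta_i$ are orthogonal roots of $T_\psi$. Number the roots so that
$\Fs_{\alpha_i}=\Fs_{\beta_i}$.

The group $C_\psi$ acts on $h_{\alpha_i}\in\Fg_\chi\cap\Fs_{\beta_i}$ by a
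nontrivial character, so $h_{\alpha_i}\in Ke_{\beta_i}+Ke_{-\beta_i}$. Hence
$T_\psi[2]$ acts on $h_{\alpha_i}$ by the character $\beta_i$. These eight
characters of $T_\psi[2]$ are distinct, because the $\beta_i$ are distinct
modulo $2$. By \eqref{eq:T2}, $B$ is stable under $T_\psi[2]$. So $B$ is
spanned by some of the $h_{\alpha_i}$, which proves \eqref{eq:dich}.

Since $B\ne0$, some root does not vanish on $B$, and so $B$ contains some
$h_\alpha$. If $h_\alpha\in B$ and $(\alpha,\beta)\ne0$, then
$\beta(h_\alpha)\in\{\pm1,\pm2\}$ is nonzero in $K$, so $h_\beta\in B$ by
\eqref{eq:dich}. The root system is irreducible, hence $B=\Fg_\chi$.

By Schur's lemma, a central element of $M$ acts on each $\Fg_\chi$ by a scalar.
So it lies in $C$.

\smallskip
(iii) Let $V$ be an irreducible $M$-module on which $C$ acts by $\chi\ne1$. By
(i), the formula $\langle a,b\rangle=\chi(aba^{-1}b^{-1})$ defines a
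bimultiplicative pairing on $M$. Let $M_\chi$ be its radical. The elements of
$M_\chi$ act on $V$ by scalars. So, by Burnside's theorem, a set of
representatives $b$ of $M/M_\chi$ spans $\End(V)$. These representatives are
eigenvectors for the conjugation action of $M$ on $\End(V)$, with pairwise
distinct characters $\langle\,\cdot\,,b\rangle$, so they are linearly
independent. Thus $(\dim V)^2=[M:M_\chi]$ depends only on $\chi$. By (ii), we
get $\dim V=\dim\Fg_\chi=8$.

\smallskip
(iv) A faithful representation of $M$ is completely reducible, and the central
characters of its constituents generate $C^*$. So at least five constituents
are nontrivial on $C$, and the dimension is at least $40$ by (iii). Now
apply~{\bf c}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Suppose that $P\colon\Fg^d\to\Fg$ is neither zero nor dominant. Write
$V=\Fg^d=\bigoplus_{\chi\ne1}\Fg_\chi^d$. Decompose the map $P$ into
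multihomogeneous components $P_n$, where $n=(n_\chi)$ and $n_\chi$ is the
degree in the summand $\Fg_\chi^d$. Since $M$ preserves the summands, each
$P_n$ is $M$-equivariant. In particular, $P_n$ takes values in the eigenspace
of the character $\prod\chi^{n_\chi}$.

Give the summands positive integer weights $w_\chi$ such that the numbers
$\sum w_\chi n_\chi$ are distinct for the nonzero components $P_n$. The top
component $P^+$ is then one of the $P_n$. So it is a nonzero $M$-equivariant
map $V\to\Fg_{\chi_1}$ for some character $\chi_1$, and $\chi_1\ne1$ because
$\Fg^C=0$. By {\bf b}, its image lies in a proper $G$-stable cone. By {\bf a},
this cone cannot contain the Cartan subalgebra $\Fg_{\chi_1}$. Hence
$\dim\overline{P^+(V)}\le7$.

Complete $\chi_1$ to a basis $\chi_1,\dots,\chi_5$ of $C^*$. Let
$\pi_i\colon V\to\Fg_{\chi_i}$ be the projection of the first argument, and let
$X$ be the closure of the image of the $M$-equivariant map
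$$(P^+,\pi_2,\dots,\pi_5)\colon V\to\Fg_{\chi_1}\oplus\dots\oplus\Fg_{\chi_5}.$$
All five components are nonzero, so $C$ acts faithfully on $X$. Every
nontrivial normal subgroup of the $2$-group $M$ meets its centre $C$
nontrivially, so $M$ acts faithfully on $X$. Therefore
$$\ed M\le\dim X\le7+4\cdot8=39,$$
contrary to Lemma~\ref{lem:M}(iv).
\end{proof}

\subsection{}
Theorem~\ref{th:main} also weakens the hypothesis of
\cite[Theorem~3.2]{BGKP} in some other types.

\begin{cor}\label{cor:sub}
Let $k\ge2$, and suppose that $P$ is not an identity of $\Fso(2^{k+1},K)$. Then
$P$ is dominant on $L({\sf B}_r,K)$ and $L({\sf D}_r,K)$ whenever $2^k$ divides
$r$. If $k=2$, it is also dominant on $L({\sf F}_4,K)$.
\end{cor}

\begin{proof}
In each case $H$ lies in a subalgebra which is a direct sum of copies of
$L({\sf D}_{2^k},K)$. By Theorem~\ref{th:main}, the closure of the image of $P$
contains this subalgebra. Now apply~{\bf a}.
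\end{proof}

\begin{cor}\label{cor:sur}
Let $\Fg$ be as in Theorem~\ref{th:main}, and let $P_1$, $P_2$ be Lie
polynomials which are not identities of $\Fg$. Then every element of $\Fg$ is
the sum of a value of $P_1$ and a value of $P_2$.
\end{cor}

\begin{proof}
As in \cite[Proposition~4.1]{BGKP}, the two images contain nonempty open sets
$U_1$, $U_2$, and $U_1$ meets $x-U_2$ for every $x\in\Fg$.
\end{proof}

\begin{Example}
Here are polynomials to which Theorem~\ref{th:main} applies although they
vanish on all proper subalgebras. Let $n=\dim\Fg$ and consider the Capelli-type
polynomial
$$P=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,
u_0\,\ad(X_{\pi(1)})\,u_1\cdots\ad(X_{\pi(n)})\,u_n(Y),$$
where each $u_i$ is a product of operators $\ad$ in further variables. It is
multilinear and alternating in $X_1,\dots,X_n$, so it is an identity of every
Lie algebra of dimension less than $n$. Now substitute a basis of $\Fg$ for the
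$X_i$. The operators $\ad(X_i)$ are linearly independent, so the operator
applied to $Y$ becomes nonzero when suitable matrix units of $\End(\Fg)$ are
put in place of the $u_i$. By Burnside's theorem, matrix units are linear
combinations of products of operators $\ad$. So $P$ is not an identity of $\Fg$
for some choice of the $u_i$, and it is then dominant.
\end{Example}

\section{From forms to non-dominant maps}\label{sec:non}

In this section $\chr(K)=0$ and $\Fg$ is simple.

\begin{Theorem}\label{th:class}
Suppose that $\Fg$ is not of type ${\sf E}_7$ or ${\sf C}_{2^k}$, $k\ge3$. The
following are equivalent:
\begin{itemize}
\item[{\rm(i)}] every Lie polynomial which is not an identity of $\Fg$ is
dominant on $\Fg$;
\item[{\rm(ii)}] the same holds for homogeneous Lie polynomials in two
variables;
\item[{\rm(iii)}] $\Fg$ is of type ${\sf A}_1$, ${\sf D}_{2^k}$ $(k\ge2)$ or
${\sf E}_8$.
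\end{itemize}
\end{Theorem}

We first translate the problem into the language of forms. The construction is
the Lie version of Amitsur's generic division algebra; compare \cite{Ra}. Let
$\CK$ be the function field of $\Fg^2$, and let
$\xi_1,\xi_2\in\Fg\otimes\CK$ be the two generic elements. Put
$\Lambda=\{P(\xi_1,\xi_2)\mid P\in\CL_2\}$.

\begin{lemma}\label{lem:gen}
There is a field $F$ with $K\subseteq F\subseteq\CK$ such that
$L_{\rm gen}=F\Lambda$ satisfies $L_{\rm gen}\otimes_F\CK=\Fg\otimes\CK$, and
for every $x\in L_{\rm gen}$ there is $c\in F^*$ with $cx\in\Lambda$. In
particular, $L_{\rm gen}$ is an $F$-form of $\Fg$.
\end{lemma}

\begin{proof}
The algebra $\Fg$ is generated by two elements \cite{Ku}, so $\Lambda$ spans
$\Fg\otimes\CK$ over $\CK$. Let $R$ be the unital associative $K$-algebra
generated by $\ad\Lambda$. Since $\Fg$ is simple, Burnside's theorem shows that
$R$ spans $\End_\CK(\Fg\otimes\CK)$ over $\CK$. Hence $R$ is a prime ring with
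a polynomial identity, and its centre $R_0$ consists of scalars. Let
$F\subseteq\CK$ be the fraction field of $R_0$.

By Posner's theorem in the form of \cite[Theorem~1.7.9]{Ro2}, the ring of
central fractions $FR$ is a finite-dimensional central simple $F$-algebra. So
the surjection $FR\otimes_F\CK\to\End_\CK(\Fg\otimes\CK)$ is an isomorphism.
Thus elements of $FR$ that are linearly independent over $F$ remain so over
$\CK$. The same is true in $F\Lambda$, because $\ad$ embeds $F\Lambda$ in $FR$.
This gives $L_{\rm gen}\otimes_F\CK=\Fg\otimes\CK$. Finally,
$R_0\Lambda\subseteq\Lambda$, so denominators can be cleared.
\end{proof}

\begin{Proposition}\label{prop:crit}
For an $\Aut(\Fg)$-stable cone $Z\subseteq\Fg$ the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] some Lie polynomial $P$, not an identity of $\Fg$, takes all
its values in $Z$;
\item[{\rm(ii)}] every form of $\Fg$ over every field containing $K$ has a
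nonzero element lying in $Z$.
\end{itemize}
If they hold, $P$ can be chosen homogeneous and in two variables.
\end{Proposition}

\begin{proof}
An $F$-form $L$ is dense in $L\otimes\bar F$, so a polynomial as in (i) has a
nonzero value on $L$. This gives (ii). Conversely, apply (ii) to
$L_{\rm gen}$. By Lemma~\ref{lem:gen}, there is $P\in\CL_2$ with
$0\ne P(\xi_1,\xi_2)\in Z(\CK)$, which is (i). Since $Z$ is a cone, the highest
homogeneous component of $P$ that is not an identity also takes its values
in~$Z$.
\end{proof}

As a first application of Lemma~\ref{lem:gen}, we show that
Theorem~\ref{th:so} is sharp.

\begin{Proposition}\label{prop:ranks}
In the notation of Theorem~\ref{th:so}, let $\rho\le N$ be a nonnegative even
integer divisible by $\nu$. Then $\Sigma_\rho$ is the closure of the image of
some $P\in\CL_2$.
\end{Proposition}

\begin{proof}
The polynomials $0$ and $X_1$ give the least and the greatest value of $\rho$,
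and for $N=3,4,8$ there are no others. In the remaining cases
$L_{\rm gen}=\Skew(A,\sigma)$ by {\bf e}, and the index of $A$ divides $\nu$.
By {\bf f} and Lemma~\ref{lem:gen}, some $P(\xi_1,\xi_2)$ has rank exactly
$\rho$. Now use Theorem~\ref{th:so}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
The implication (iii)$\Rightarrow$(i) is Theorem~\ref{th:main} together with
\cite[Theorem~3.2]{BGKP} for ${\sf A}_1$, and (i)$\Rightarrow$(ii) is trivial.
It remains to find, for each type not listed in (iii), a proper
$\Aut(\Fg)$-stable cone $Z$ satisfying Proposition~\ref{prop:crit}(ii). Below,
$L$ is an arbitrary $F$-form of $\Fg$.

\medskip
{\it Case I: ${\sf B}_r$ with $r\ge2$, and ${\sf C}_r$, ${\sf D}_r$ with $r$
not a power of $2$.} This includes ${\sf C}_2={\sf B}_2$ and
${\sf A}_3={\sf D}_3$.

Here $\Fg$ is $\Fso(N,K)$ or $\Fsp(N,K)$, where $N\ge5$ is not a power of $2$.
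Let $\nu$ be the largest power of $2$ dividing $N$, and put
$\rho=\max(2,\nu)$. Then $\rho<N-1$, so the elements of rank at most $\rho$
form a proper cone $Z$. By {\bf e} and {\bf f}, $L$ has an element of rank
$\rho$.

\medskip
{\it Case II: ${\sf C}_4$.}

Let $Z$ be the set of elements that are not regular semisimple. We have
$L=\Skew(A,\sigma)$ with $\deg A=8$ and $\sigma$ symplectic. If $A$ is not a
division algebra, {\bf f} gives an element of rank $4$, and it lies in $Z$.

Suppose that $A$ is a division algebra. We need a quadratic subfield of $A$
fixed pointwise by $\sigma$. Its existence is known \cite{Ro1}, \cite{BGT}, and
we recall an argument. Consider the cubic form $\Trd(s^3)$ on the space
$\{s\in A\mid\sigma(s)=s,\ \Trd s=0\}$. Over any splitting field of $A$ it has
a nontrivial zero, namely an operator acting on four orthogonal symplectic
planes by $1,-1,0,0$. By Merkurjev's theorem \cite{Me}, $A$ is Brauer
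equivalent to a tensor product of quaternion algebras, so it is split by a
tower of quadratic extensions. A cubic form with a nontrivial zero over a
quadratic extension has one over the ground field, on the line through two
conjugate zeros. Hence there is $s\ne0$ in $A$ with $\sigma(s)=s$ and
$\Trd s=\Trd s^3=0$. The reduced characteristic polynomial of $s$ is the square
of a quartic polynomial annihilating $s$ \cite[Proposition~2.9]{KMRT}. By
Newton's formulas this quartic is $t^4+at^2+b$. As $s\notin F$, one of $s$,
$s^2$ generates a quadratic field $E$ of the required kind.

Over $\bar F$, the algebra $E\otimes\bar F$ splits the symplectic space into
two orthogonal subspaces of dimension $4$. So the centralizer $L'$ of $E$ in
$L$ is an $E$-form of $\Fsp(4,K)\cong\Fso(5,K)$. By Case~I, it contains an
element $x$ of rank $2$ in $\Fso(5)$, which is not regular semisimple in $L'$.
If $x$ were regular semisimple in $L$, it would be semisimple in $L'$, with a
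centralizer of $F$-dimension at most $4$, that is, of $E$-dimension at most
$2$. It would then be regular semisimple in $L'$. So $x$ lies in $Z$.

\medskip
{\it Case III: ${\sf A}_r$ with $r\ge4$, and ${\sf E}_6$.}

By {\bf d}, there is a dominant $W$-equivariant map $H\dashrightarrow X$, where
$X$ is a faithful $W$-variety of dimension at most $r-2$. Galois descent for
$K(X)/K(X)^W$ gives a nonzero $W$-equivariant rational map
$X\dashrightarrow H$. Compose the two maps and clear denominators by a
$W$-invariant polynomial. The result is a nonzero $W$-equivariant polynomial
map $H\to H$ whose image has dimension at most $r-1$. It is nonconstant because
$H^W=0$. By {\bf b}, its top homogeneous component $f$ is not dominant.

The cone $Y=\overline{f(H)}$ is stable under $\Aut({\sf R})=W\times\{\pm1\}$.
Hence $Z=\overline{GY}$ is an $\Aut(\Fg)$-stable cone. It is proper by~{\bf a}.

Choose a Cartan subalgebra $\Ft$ of $L$. Identify $L\otimes\bar F$ with
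$\Fg\otimes\bar F$ so that $\Ft\otimes\bar F=H\otimes\bar F$. Then $\Ft$ is the
set of fixed points of a twisted action $\gamma*y=a_\gamma(\gamma y)$ of
$\operatorname{Gal}(\bar F/F)$, where $a_\gamma\in W\times\{\pm1\}$. Take
$y\in\Ft$ with $f(y)\ne0$. Since $f$ is homogeneous, $W$-equivariant and
defined over $K$,
$$\gamma*f(y)=a_\gamma f(\gamma y)=\pm f(\gamma*y)=\pm f(y).$$
So the line $\bar Ff(y)\subseteq Z(\bar F)$ is Galois stable, and therefore
contains a nonzero element of $\Ft$.

\medskip
{\it Case IV: ${\sf A}_2$, ${\sf G}_2$, ${\sf F}_4$.}

Let $Z$ be the zero set of the Killing quadratic form. We must show that the
Killing form of $L$ is isotropic. By Springer's theorem \cite[Chapter~2]{Sch},
it suffices to do so after an extension of odd degree.

In type ${\sf A}_2$, let $(B,\tau)$ be as in {\bf e}. Write the centre of $B$
as $E=F[\delta]$, where $\delta^2\in F^*$ and $\tau(\delta)=-\delta$. If $B$ is
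not split, any $\tau$-symmetric element outside $F$ generates a cubic extension
of $F$ which splits it. So we may assume that $B=M_3(E)$ and that $\tau$ is
adjoint to a diagonal hermitian form. Let $\omega\in K$ be a primitive cube
root of unity. Then $x=\delta\diag(1,\omega,\omega^2)$ belongs to $L$, and
$\Trd(x^2)=0$.

The Killing form of $L$ restricts on an absolutely simple subalgebra to a
multiple of the Killing form of that subalgebra. So in the other two types it
suffices to find a subalgebra of type ${\sf A}_2$. In $\Der(O)$, where $O$ is
an octonion algebra, take the derivations that annihilate a quadratic \'etale
subalgebra. An Albert algebra becomes reduced over an extension of degree $1$
or $3$. It is then an algebra of $3\times3$ matrices over an octonion algebra
$O$, hermitian with respect to a diagonal form \cite[Chapter~IX]{KMRT}, and its
derivation algebra contains $\Der(O)$, acting entrywise.

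\medskip
Cases I--IV cover all the required types.
\end{proof}

\section{Concluding remarks and open cases}\label{sec:rem}

\begin{remark}
In characteristic zero, Question~\ref{quest} is now undecided only for the
types ${\sf E}_7$ and ${\sf C}_8,{\sf C}_{16},{\sf C}_{32},\dots$. By
Proposition~\ref{prop:crit} and its proof, the answer is negative exactly when
some nonzero element of $L_{\rm gen}$ lies in a proper $\Aut(\Fg)$-stable cone.
We do not know whether such an element exists in these types.
\end{remark}

\begin{remark}\label{rem:tits}
Tits \cite{Ti} proved that there are groups of type ${\sf E}_8$ whose only
proper nontrivial connected subgroups are maximal tori. Garibaldi and Gille
\cite{GG} obtained the same for trialitarian ${\sf D}_4$. In characteristic
zero, every nonzero element of the Lie algebra of such a group is regular
semisimple, so it avoids one particular cone. Theorem~\ref{th:main} and
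Lemma~\ref{lem:gen} show that in types ${\sf E}_8$ and ${\sf D}_{2^k}$ the
nonzero elements of $L_{\rm gen}$ avoid {\it every} proper $\Aut(\Fg)$-stable
cone. For instance, some Lie algebra of type ${\sf E}_8$ over a field
containing $\mathbb C$ has an anisotropic Killing form.
\end{remark}

\begin{remark}
No bound of the kind given in Corollary~\ref{cor:sur} holds for all simple Lie
algebras at once. By Proposition~\ref{prop:ranks}, there is a Lie polynomial
that is not an identity of $\Fso(2r+1,\mathbb C)$ and whose values have rank at
most $2$. A generic element of this algebra is not a sum of fewer than $r$ such
values. By Borel's theorem, word maps on groups never behave in this way.
\end{remark}

\begin{remark}
Section~\ref{sec:dom} places no restriction on odd characteristics, but the
results of Section~\ref{sec:non} are proved only in characteristic zero. It
would be interesting to know whether the list in Theorem~\ref{th:class} changes
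for small primes, and whether Theorem~\ref{th:main} holds for ${\sf E}_8$ in
characteristic~$2$.
\end{remark}

\end{document}
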